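\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\J}{\mathbb{J}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[First passage times of Jacobi processes with jumps]{First passage times of Jacobi processes with jumps:\\ a proof by polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Onofrio, Patie and Sacerdote modelled the firing time of a neuron as the first passage time of a Jacobi process with downward jumps. Using an intertwining of semigroups, they expressed its Laplace transform as a ratio of generalized hypergeometric functions. We give a proof of their theorem, under one page long, in which the generator acts on polynomials only. A single inequality, read off from Dynkin's formula, is used twice. On monomials it shows that the threshold is reached without overshoot, and on the partial sums of the hypergeometric series it gives the formula. The proof needs weaker assumptions than the original. It also yields the mean firing time, with an explicit bound on the truncation error.
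\end{abstract}
\maketitle

\section{Introduction}

In an integrate-and-fire model, a neuron emits a spike when its membrane potential reaches a threshold, so the interval between two spikes is a first passage time. The Jacobi diffusion is a natural candidate for the potential because it stays between the two reversal potentials, and its passage times are described by the Gauss hypergeometric function, see \cite{LLS,DTL}. To account for strong inhibitory inputs, D'Onofrio, Patie and Sacerdote \cite{DPS} replaced this diffusion by the Jacobi process with state-dependent downward jumps studied in \cite{CLS,CPSV}. Their main result, \cite[Theorem 3.1]{DPS}, says that the classical formula for the Laplace transform persists once the Gauss function is suitably generalized. A numerical treatment of such passage times can be found in \cite{DL}.

The argument of \cite{DPS}, which is the only one we know of in the literature, has four ingredients. Upward jumps are excluded by means of the L\'evy system of the process. It\^o's formula is applied to the Gauss function of the classical diffusion. That function is mapped to its generalization by a Markov kernel built from the exponential functional of a subordinator. Lastly, an intertwining theorem from \cite{CPSV} links the two semigroups through this kernel.

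The proof below uses none of these. Its only probabilistic tool is optional stopping, which gives
\[
\big|f(y)-\E_y[e^{-qT_a}f(Y_{T_a})]\big|\leq \frac1q\max_{[0,a]}|(q-\J)f|
\]
for every polynomial $f$. Here $Y$ is the process, $\J$ its generator and $T_a$ its passage time above $a$. For $f(x)=x^n$ the right-hand side is $O(n^2a^n)$, and this forces $Y_{T_a}=a$. When $f$ is the $n$-th partial sum of the hypergeometric series, $(q-\J)f$ is a single monomial, the right-hand side tends to zero, and the theorem follows.

Several ideas here have precedents. The closest is Patie's proof of \cite[Theorem 2.1]{Patie}, on self-similar Markov processes without positive jumps. He builds a power series eigenfunction from the action of the generator on powers, through its partial sums, and then applies Dynkin's formula to it. A general account of this eigenfunction method, with one-sided jumps as a hypothesis, is in Vidmar \cite[Section 3]{Vidmar}. The two-term action of $\J$ on monomials underlies \cite{CPSV} and, in the absence of jumps, is the familiar moment duality of the Wright--Fisher diffusion. Testing a stopped martingale problem on monomials is the basis of the numerical method of Helmes, R\"ohl and Stockbridge \cite{HRS}.

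Our argument is also shorter than an adaptation of the eigenfunction method would be. Such an adaptation has to exchange the series with the non-local operator, cut the series off near $1$, where it may be unbounded, and establish separately that there are no upward jumps. We stop the process before summing the series, which removes the first two tasks, and the displayed inequality replaces the third.

Section \ref{sec:model} fixes the model. Section \ref{sec:fpt} contains the theorem, its proof and the formula for the mean. Section \ref{sec:rate} derives error bounds for the firing rate, and Appendix \ref{app} explains why the process has to be stopped. Statements of \cite{DPS} are quoted from its arXiv version.

\section{The Jacobi neuronal model with jumps}\label{sec:model}

Fix $\sigma^2>0$, two real numbers $\lambda,\mu$ and a non-negative measure $\Pi$ on $(0,\infty)$ such that
\begin{equation}\label{eq:ass}
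\lambda\geq\mu>\int_0^\infty(1-e^{-r})\,\Pi(dr).
\end{equation}
For a polynomial $f$ and $0<x\leq1$, set
\begin{equation}\label{eq:gen}
\J f(x)=\frac{\sigma^2}{2}x(1-x)f''(x)-(\lambda x-\mu)f'(x)+\int_0^\infty\big(f(e^{-r}x)-f(x)\big)\frac{\Pi(dr)}{x}.
\end{equation}
By \eqref{eq:mono} below, $\J f$ is again a polynomial, which defines it at $x=0$ as well. By a \emph{Jacobi process with jumps} started at $y$ we mean a c\`adl\`ag process $Y$ with values in $[0,1]$ such that, under $\Prob_y$, we have $Y_0=y$ and
\begin{equation}\label{eq:mp}
f(Y_t)-\int_0^t\J f(Y_s)\,ds\quad\text{is a martingale for every polynomial }f.
\end{equation}
The filtration is the usual augmentation of the natural one.

This covers the setting of \cite{DPS}. There $\Pi$ is finite, $\hslash=\int_0^\infty r\,\Pi(dr)<\infty$, and
\begin{equation}\label{eq:DPS}
\lambda>\mu>\hslash+\frac{\sigma^2}{2},
\end{equation}
a hypothesis that they write as $\phi\in\mathbf{B}_J$. It implies \eqref{eq:ass} because $1-e^{-r}\leq r$. Their $Y$ is by definition the Feller process whose generator acts on smooth functions by \eqref{eq:gen}, and a Feller process solves the martingale problem of its generator \cite[Proposition 4.1.7]{EK}. Under \eqref{eq:ass} alone the process still exists and is unique in law \cite[Section 4, Types 0 and 2]{CLS}, but our proofs do not use this.

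The membrane potential is $V_I+(V_E-V_I)Y$, where $V_I<V_E$ are the reversal potentials. On the scale of $Y$, the reset value and the firing threshold are two numbers $0\leq y<a<1$, and the time between two spikes is distributed as
\[
T_a=\inf\{t>0;\ Y_t\geq a\}
\]
under $\Prob_y$.

\section{The first passage time problem}\label{sec:fpt}

\subsection{The Laplace transform}
Write $\overline\Pi(r)=\Pi((r,\infty))$ and, for $n\geq1$,
\[
\phi(n)=n-1+\frac{2}{\sigma^2}\Big(\mu-\int_0^\infty e^{-nr}\,\overline\Pi(r)\,dr\Big).
\]
Under \eqref{eq:DPS} this is the Bernstein function of \cite{DPS}, since $\hslash=\int_0^\infty\overline\Pi(r)dr$. Tonelli's theorem gives
\begin{equation}\label{eq:ton}
\int_0^\infty(1-e^{-nr})\,\Pi(dr)=n\int_0^\infty e^{-nr}\,\overline\Pi(r)\,dr.
\end{equation}
The case $n=1$ and \eqref{eq:ass} show that the integral in $\phi(n)$, which is non-increasing in $n$, is less than $\mu$. Hence
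\begin{equation}\label{eq:phi}
n-1<\phi(n)\leq n-1+\frac{2\mu}{\sigma^2},\qquad n\geq1.
\end{equation}
As in \cite{DPS}, put $W_\phi(n+1)=\phi(1)\cdots\phi(n)$ and $(\kappa)_n=\kappa(\kappa+1)\cdots(\kappa+n-1)$, with empty products equal to $1$, and
\[
{}_2F_1(\kappa,\theta;\phi;z)=\sum_{n=0}^\infty\frac{(\kappa)_n(\theta)_n}{n!}\,\frac{z^n}{W_\phi(n+1)}.
\]
Under \eqref{eq:DPS} and for $y>0$, the next statement is \cite[Theorem 3.1]{DPS}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:ass}. For all $\kappa,\theta\in\mathbb{C}$, the function ${}_2F_1(\kappa,\theta;\phi;\cdot)$ is analytic in the unit disc. If $0\leq y<a<1$, then $T_a$ is $\Prob_y$-almost surely finite and, for every $q>0$,
\begin{equation}\label{eq:LT}
\E_y\big[e^{-qT_a}\big]=\frac{{}_2F_1(\kappa(q),\theta(q);\phi;y)}{{}_2F_1(\kappa(q),\theta(q);\phi;a)},
\end{equation}
where the complex numbers $\kappa(q),\theta(q)$ are determined, up to order, by
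\begin{equation}\label{eq:kt}
\kappa(q)\theta(q)=\frac{2q}{\sigma^2},\qquad\kappa(q)+\theta(q)+1=\frac{2\lambda}{\sigma^2}.
\end{equation}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}
Fix $q>0$ and $0\leq y<a<1$, and write $T=T_a$. Any expression with the factor $e^{-qT}$ is read as $0$ on $\{T=\infty\}$. Let $p_n(x)=x^n$. Then $\J p_0=0$, and \eqref{eq:gen} and \eqref{eq:ton} give, for $n\geq1$,
\begin{equation}\label{eq:mono}
\J p_n=\psi_np_{n-1}-\lambda_np_n,\qquad\text{where}\quad\psi_n=\frac{\sigma^2}{2}n\phi(n),\quad\lambda_n=\frac{\sigma^2}{2}n(n-1)+\lambda n.
\end{equation}
Both $\psi_n$ and $\lambda_n$ are positive and $O(n^2)$, by \eqref{eq:ass} and \eqref{eq:phi}. We also set $\lambda_0=0$.

\begin{lemma}\label{lem:ineq}
For every polynomial $f$,
\[
\big|f(y)-\E_y[e^{-qT}f(Y_T)]\big|\leq\frac1q\max_{[0,a]}|(q-\J)f|.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:mp} and integration by parts, $e^{-qt}f(Y_t)+\int_0^te^{-qs}(q-\J)f(Y_s)ds$ is a martingale \cite[Lemma 4.3.2]{EK}. It is bounded, so optional stopping at $T$ gives Dynkin's formula
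\begin{equation}\label{eq:dynkin}
f(y)-\E_y[e^{-qT}f(Y_T)]=\E_y\Big[\int_0^Te^{-qs}(q-\J)f(Y_s)\,ds\Big].
\end{equation}
It remains to note that $Y_s\in[0,a]$ for $s<T$.
\end{proof}

\begin{lemma}\label{lem:over}
Almost surely on $\{T<\infty\}$, we have $Y_T=a$.
\end{lemma}
\begin{proof}
Right-continuity gives $Y_T\geq a$. For any $b>a$, Lemma \ref{lem:ineq} with $f=p_n$ gives
\[
b^n\,\E_y\big[e^{-qT}\mathbb{I}_{\{Y_T\geq b\}}\big]\leq\E_y\big[e^{-qT}Y_T^n\big]\leq y^n+\frac{q+\lambda_n+\psi_n}{q}\,a^{n-1}=O(n^2a^n).
\]
Dividing by $b^n$ and letting $n\to\infty$, we get $\Prob_y(T<\infty,\,Y_T\geq b)=0$.
\end{proof}

\subsubsection*{End of the proof of Theorem \ref{thm:main}}
The coefficient of $z^{n+1}$ in ${}_2F_1(\kappa,\theta;\phi;z)$ is that of $z^n$ multiplied by $\frac{(n+\kappa)(n+\theta)}{(n+1)\phi(n+1)}$. This factor tends to $1$ by \eqref{eq:phi}, which proves analyticity in the unit disc.

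Write $F_q(z)={}_2F_1(\kappa(q),\theta(q);\phi;z)=\sum_{n\geq0}c_nz^n$. By \eqref{eq:kt}, $\frac{\sigma^2}{2}(n+\kappa(q))(n+\theta(q))=q+\lambda_n$, so
\begin{equation}\label{eq:rec}
c_0=1,\qquad\psi_{n+1}c_{n+1}=(q+\lambda_n)c_n.
\end{equation}
In particular $c_n>0$. For the partial sum $S_n=\sum_{k=0}^nc_kp_k$, \eqref{eq:mono} and \eqref{eq:rec} give
\begin{equation}\label{eq:tel}
(q-\J)S_n=\sum_{k=0}^n(q+\lambda_k)c_kp_k-\sum_{k=1}^n\psi_kc_kp_{k-1}=(q+\lambda_n)c_np_n.
\end{equation}
Hence, by Lemma \ref{lem:ineq} with $f=S_n$ and Lemma \ref{lem:over},
\[
\big|S_n(y)-S_n(a)\,\E_y[e^{-qT}]\big|\leq\frac{q+\lambda_n}{q}\,c_na^n.
\]
The right-hand side tends to $0$, because $\lambda_n=O(n^2)$ and $a$ lies strictly inside the disc of convergence. Thus $F_q(y)=F_q(a)\E_y[e^{-qT}]$, which is \eqref{eq:LT} since $F_q(a)\geq1$.

Finally, for $n\geq1$, \eqref{eq:rec} gives
\begin{equation}\label{eq:cn}
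c_n=c_n(q)=\frac{q(q+\lambda_1)\cdots(q+\lambda_{n-1})}{\psi_1\cdots\psi_n},
\end{equation}
which decreases to $0$ as $q\downarrow0$. So $F_q\to1$ on $[0,1)$ by dominated convergence, and \eqref{eq:LT} yields $\Prob_y(T<\infty)=1$. \qed

\begin{remark}
Formula \eqref{eq:dynkin} also holds with $\infty$ in place of $T$. Together with \eqref{eq:tel}, it then reads
\[
S_n(y)=(q+\lambda_n)c_n\int_0^\infty e^{-qt}\,\E_y[Y_t^n]\,dt.
\]
This explains where the hypergeometric series comes from: up to normalization, its partial sums are the Laplace transforms in time of the moments of $Y$.
\end{remark}

\subsection{The mean first passage time}
The product form \eqref{eq:cn} also gives \cite[Theorem 3.2]{DPS}, with no need to differentiate ${}_2F_1$ with respect to its parameters.

\begin{theorem}\label{thm:mean}
Assume \eqref{eq:ass}. For $0\leq y<a<1$,
\begin{equation}\label{eq:mean}
\E_y[T_a]=\frac{2}{\sigma^2}\sum_{n=0}^\infty\frac{(2\lambda/\sigma^2)_n}{n+1}\,\frac{a^{n+1}-y^{n+1}}{W_\phi(n+2)}<\infty.
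\end{equation}
\end{theorem}
\begin{proof}
By \eqref{eq:LT},
\[
\E_y\Big[\frac{1-e^{-qT_a}}{q}\Big]=\frac{1}{F_q(a)}\sum_{n=0}^\infty\frac{c_{n+1}(q)}{q}\,(a^{n+1}-y^{n+1}).
\]
As $q\downarrow0$, the left-hand side increases to $\E_y[T_a]$, and $F_q(a)\to1$. Since $\lambda_k/\psi_k=(k-1+2\lambda/\sigma^2)/\phi(k)$, \eqref{eq:cn} shows that
\begin{equation}\label{eq:lim}
\frac{c_{n+1}(q)}{q}\ \downarrow\ \frac{\lambda_1\cdots\lambda_n}{\psi_1\cdots\psi_{n+1}}=\frac{2}{\sigma^2}\,\frac{(2\lambda/\sigma^2)_n}{(n+1)W_\phi(n+2)}.
\end{equation}
For $q\leq1$ the terms of the series are dominated by the summable sequence $c_{n+1}(1)a^{n+1}$, so we may pass to the limit.
\end{proof}

\section{Evaluation of the firing rate}\label{sec:rate}

The firing rate of the neuron is $1/\E_y[T_a]$. In \cite{DPS} the series \eqref{eq:mean} is truncated and the accuracy is checked numerically. Our proof works with the truncated series, so it provides a bound on the relative error.

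\begin{corollary}
For $n\geq1$, let $M_n$ be the value obtained from the series in \eqref{eq:mean}, with its factor $2/\sigma^2$, by keeping the first $n$ terms. Then
\[
\frac{1-\varepsilon_n}{M_n}\leq\frac{1}{\E_y[T_a]}\leq\frac1{M_n},\qquad\text{where}\quad\varepsilon_n=\frac{(2\lambda/\sigma^2)_n}{W_\phi(n+1)}\,a^n,
\]
and $\varepsilon_{n+1}/\varepsilon_n\to a<1$.
\end{corollary}
\begin{proof}
By \eqref{eq:dynkin}, \eqref{eq:tel} and Lemma \ref{lem:over},
\[
0\leq S_n(a)\,\E_y[1-e^{-qT_a}]-\big(S_n(a)-S_n(y)\big)\leq(q+\lambda_n)c_na^n\,\E_y\Big[\frac{1-e^{-qT_a}}{q}\Big].
\]
Divide by $q$ and let $q\downarrow0$. By \eqref{eq:lim} we obtain $0\leq\E_y[T_a]-M_n\leq\varepsilon_n\E_y[T_a]$, which is the stated bound. The last claim follows from \eqref{eq:phi}.
\end{proof}

\section{Conclusions}

Beyond the martingale property, the proof uses one feature of the model: the generator sends $x^n$ to a combination of $x^{n-1}$ and $x^n$, with coefficients of quadratic growth. The growth bound rules out an overshoot, and the two-term structure makes the partial sums telescope. The behavior of the process at $0$ and at $1$ is never examined. This is why the measure $\Pi$ may have infinite mass or an infinite first moment, and why the entrance condition \eqref{eq:DPS} can be relaxed to \eqref{eq:ass}.

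\appendix
\section{Why the process has to be stopped}\label{app}

Nothing above depends on this appendix. In \cite[Lemma 3.4]{DPS}, the function $F_q$ is stated to be $q$-invariant for the semigroup of the unstopped process. That intermediate statement is too strong, although the theorem deduced from it is correct, as we have seen. We use the fact that, under the assumptions of \cite{DPS}, the process $Y$ has an absolutely continuous invariant probability measure $\beta$ \cite[Theorem 2.1]{CPSV}. We write $\beta[f]=\int f\,d\beta$.

\begin{proposition}
Under the assumptions of \cite{DPS}, for any $q,t>0$, the identity $e^{-qt}\E_y[F_q(Y_t)]=F_q(y)$ fails for some $y\in(0,1)$.
\end{proposition}
\begin{proof}
Invariance and \eqref{eq:mp} give $\beta[\J f]=0$ for every polynomial $f$. Hence $\beta[p_n]=\prod_{k=1}^n\psi_k/\lambda_k$ by \eqref{eq:mono}. Integrating \eqref{eq:tel} and using \eqref{eq:cn}, we get $\beta[S_n]=\prod_{k=1}^n(1+q/\lambda_k)$. By monotone convergence,
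\[
\beta[F_q]=\prod_{k=1}^\infty\Big(1+\frac{q}{\lambda_k}\Big)\in(1,\infty).
\]
If the identity held on all of $(0,1)$, integrating it against $\beta$ would give $e^{-qt}\beta[F_q]=\beta[F_q]$, which is impossible.
\end{proof}

\end{document}
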